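\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ee}[Tm]{Example}

\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\title{Skew-self-adjoint Dirac type systems: short proofs of the
recovery formula and of Borg--Marchenko theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Short title.} Short proofs for Dirac type systems

\begin{abstract}
A.~Sakhnovich's procedure for recovering a discrete skew-self-adjoint
Dirac type system from the Taylor coefficients of a Weyl function is
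given an elementary proof. The recovery formula is read off from the
coefficients of one family of orthonormal matrix polynomials. The
discrete Borg--Marchenko theorem and the description of all Weyl
functions follow. A direct proof of the continuous Borg--Marchenko
theorem is also included.
\end{abstract}

\section{Introduction}

The discrete skew-self-adjoint Dirac type system
\begin{equation}\label{dsys}
W_{k+1}(\la)=\Big(I_{2p}-\frac{i}{\la}C_k\Big)W_k(\la),\qquad
C_k=C_k^*=C_k^{-1},\qquad 0\le k\le n,
\end{equation}
arises in the study of the isotropic Heisenberg magnet. Its continuous
counterpart is the Zakharov--Shabat system
\begin{equation}\label{csys}
u'(x,\la)=\big(i\la j+jV(x)\big)u(x,\la),\quad
j=\begin{bmatrix}I_p&0\\0&-I_p\end{bmatrix},\quad
V=\begin{bmatrix}0&v\\v^*&0\end{bmatrix}.
\end{equation}
Kaashoek and Sakhnovich \cite{KS} solved the discrete inverse problem
for rational Weyl functions. The general solution on an interval is the
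main theorem of Sakhnovich's paper \cite[Theorem 3.4]{Sa}. Its proof
builds a triangular similarity between two matrices by induction and
normalizes it by a second induction. It then uses L.~Sakhnovich's
factorization theorem to write $W_{n+1}$ as a transfer matrix function,
and identifies the Taylor coefficients through resolvent estimates. The
same construction appears in later work on self-adjoint systems
\cite{FKRS}. The structured matrices $S$ that enter the procedure were
studied further in \cite{FKS}, where they were shown to be always
positive.

We prove the theorem in full with none of these tools. The coefficients
of certain explicit polynomials in $1/z$ are placed in two matrices $X$
and $Y$, and the Taylor coefficients of the Weyl function in a
triangular Toeplitz matrix $T$. A single one-line identity gives both
$XX^*+YY^*=I$ and $XT+Y=0$. The recovery formula then follows by
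evaluating the polynomials at $z=1$.

Several ingredients are known. The adjoints of our polynomials form the
classical Malmquist--Takenaka system of a Blaschke--Potapov product.
The closest computations we know concern the $SU(2)$ nonlinear Fourier
transform, which corresponds to $p=1$ in a different normalization.
Ni and Ying \cite{NY} arrange the solutions of Riemann--Hilbert linear
systems in triangular matrices, analogous to $X$ and $Y$, and arrive at
the Cholesky factorization of $I+TT^*$. In \cite{NSYL} this
factorization is identified with layer stripping by means of the
generalized Schur algorithm. Related linear systems are used to
parametrize paraunitary polynomials \cite{EL}. Our contribution is the
direct derivation of the matrix theorem of \cite{Sa} from
orthonormality. No result of the works just named is needed for it.

The short Section \ref{Cont} treats the continuous Borg--Marchenko
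theorem \cite[Theorem 2.4]{Sa}. There we adapt Bennewitz's argument
\cite{Be} (see \cite{CG} for self-adjoint Dirac systems), which avoids
solving the inverse problem. Section \ref{Disc} can be read
independently. It contains the main result, Theorem \ref{main},
followed by the discrete Borg--Marchenko theorem and the description of
the Weyl functions.

Throughout, $I_p$ is the identity matrix of order $p$, and the index is
omitted when it is clear. We write $\col$ for a block column and $\ran$
for the range of a matrix. Rows and columns of block matrices of order
$(n+1)p$ are numbered from $0$, and empty products equal $I$.

\section{Continuous case}\label{Cont}

Let $\|v(x)\|\le M$ on $[0,l]$, and let $u$ be the $2p\times2p$ solution
of \eqref{csys} with $u(0,\la)=I$. The matrix $jV$ is skew-self-adjoint
and $i\la j+jV$ has trace zero. Therefore
\begin{equation}\label{uprop}
u(x,\ov\la)^*=u(x,\la)^{-1},\qquad \det u(x,\la)=1,\qquad
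\|u(x,\la)\|\le e^{|\Im\la|x}.
\end{equation}
Let $\cW_{ik}$ be the $p\times p$ blocks of $\cW(\la)=u(l,\ov\la)^*$.

\begin{Dn}[see \cite{Sa}]
A Weyl function of \eqref{csys} on $[0,l]$ is a function
\begin{equation}\label{clft}
\vp=(\cW_{11}R+\cW_{12}Q)(\cW_{21}R+\cW_{22}Q)^{-1},\qquad \Im\la<-M,
\end{equation}
where the $p\times p$ matrix functions $R$ and $Q$ are meromorphic,
$R^*R+Q^*Q>0$ and $R^*R\le Q^*Q$.
\end{Dn}

\begin{Tm}[{\cite[Theorem 2.4]{Sa}}]
Let bounded potentials $v_1$, $v_2$ on $[0,l]$ have Weyl functions
$\vp_1$, $\vp_2$, and let $0<r<2l$. If
$\vp_1(\la)-\vp_2(\la)=O(\la e^{-i\la r})$ as $\la\to\infty$ along a ray
from the origin in the open lower half-plane, then $v_1=v_2$ almost
everywhere on $(0,r/2)$.
\end{Tm}

\begin{proof}
Step 1. Consider one system with a Weyl function $\vp$. For
$\eta=-\Im\la>M$ and $g\in\mathbb C^p$ put
$y(x)=\col[y_1,y_2]=u(x,\la)\col[\vp(\la)g,\,g]$. Since
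$u(l,\la)\cW(\la)=I$, the vector $y(l)$ lies in $\ran\col[R,Q]$, and so
$y(l)^*jy(l)\le0$. Also $(y^*jy)'=2y^*(\eta I+V)y\ge0$. Hence
$\|y_1\|\le\|y_2\|$ on $[0,l]$. (At $x=0$ this says $\|\vp\|\le1$, so
isolated singularities in \eqref{clft} are removable and the inequality
extends to them.) Gronwall's inequality, applied to
$(e^{i\la x}y_2)'=-v^*e^{i\la x}y_1$, now gives
$\|e^{i\la x}y_2\|\le e^{Mx}\|g\|$. Together with \eqref{uprop}, this
shows that
\[
N(x,\la)=u(x,\la)\begin{bmatrix}I_p&\vp(\la)\\0&I_p\end{bmatrix}
e^{-i\la xj}
\]
is bounded for $\eta>M$. So is $N^{-1}$, because $\det N=1$.

Step 2. Let $u_k$ and $N_k$ correspond to $v_k$, and fix $x<r/2$. The
function $G=u_1u_2^{-1}$ is entire of exponential type in $\la$ and
unitary for real $\la$. It is bounded on the given ray, since far out on
that ray
\[
G=N_1\begin{bmatrix}I_p&e^{2i\la x}(\vp_2-\vp_1)\\0&I_p\end{bmatrix}
N_2^{-1}.
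\]
By the Phragm\'en--Lindel\"of theorem, an entire function of exponential
type that is bounded on the sides of an angle smaller than $\pi$ is
bounded inside it. Thus $G$ is bounded in the lower half-plane. As
$G(x,\ov\la)^*=G(x,\la)^{-1}$ and $\det G=1$, it is bounded in the upper
one as well. Hence $G$ does not depend on $\la$.

Compare the equations $G'=i\la(jG-Gj)+jV_1G-GjV_2$ on $(0,r/2)$ for
$\la=0$ and $\la=1$. They show that $jG=Gj$, that is, $G$ is block
diagonal. In $G'=jV_1G-GjV_2$ the left side is then block diagonal and
the right side is block off-diagonal, so both vanish. Since $G=I$ at
$x=0$, we obtain $G\equiv I$ and $V_1=V_2$ almost everywhere on
$(0,r/2)$.
\end{proof}

\section{Discrete case}\label{Disc}

We work in the setting of \cite{Sa}. In \eqref{dsys} let $W_0=I_{2p}$ and
\begin{equation}\label{beta}
C_k=I_{2p}-2P_k,\qquad P_k=\beta(k)^*\beta(k),\qquad
\beta(k)\beta(k)^*=I_p,
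\end{equation}
where the matrices $\beta(k)=[\beta_1(k)\ \ \beta_2(k)]$ have $p\times p$
blocks and satisfy
\begin{equation}\label{nd}
\det\beta_1(0)\ne0,\qquad \det\big(\beta(k-1)\beta(k)^*\big)\ne0
\quad(0<k\le n).
\end{equation}
From now on $\cW_{ik}$ are the $p\times p$ blocks of
$\cW(\la)=W_{n+1}(\ov\la)^*$.

\begin{Dn}[\cite{Sa}]\label{dW}
A Weyl function of system \eqref{dsys}, \eqref{beta}, \eqref{nd} is a
function
\[
\vp=(\cW_{11}R+\cW_{12}Q)D^{-1},\qquad D=\cW_{21}R+\cW_{22}Q,
\]
where the $p\times p$ matrix functions $R$ and $Q$ are analytic at
$\la=i$ and $\det D(i)\ne0$.
\end{Dn}

We pass to the variable $z=(\la-i)/(\la+i)$. For any $p\times p$ matrix
function $\vp$ analytic at $i$, write
\begin{equation}\label{f}
f(z)=\vp\Big(i\,\frac{1+z}{1-z}\Big)=\sum_{k\ge0}\alpha_kz^k,\qquad
F(z)=\begin{bmatrix}f(z)\\ I_p\end{bmatrix}.
\end{equation}
Put
\[
b_k(z)=I-P_k+zP_k,\qquad \Theta_k=b_0b_1\cdots b_{k-1}.
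\]
Since $P_k$ is an orthogonal projector and $\beta(k)P_k=\beta(k)$, the
matrix $b_k(z)$ is unitary for $|z|=1$, and
\begin{equation}\label{b}
b_k(z)^{-1}=b_k(1/z),\qquad b_k(1)=I,\qquad \beta(k)b_k(z)=z\beta(k).
\end{equation}
In these terms Definition \ref{dW} reads as follows.

\begin{La}\label{crit}
A function $\vp$ analytic at $i$ is a Weyl function if and only if
$F=\Theta_{n+1}h$ for some $2p\times p$ matrix function $h$ analytic at
$z=0$.
\end{La}

\begin{proof}
We have $I+\frac{i}{\la}C_k=\frac{\la+i}{\la}\,b_k(z)$. Hence
$\cW=c\,\Theta_{n+1}$, where the scalar $c=(1+i/\la)^{n+1}$ is analytic
and nonzero at $i$. Given $R$ and $Q$, take $h=c\col[R,Q]D^{-1}$. Given
$h$, take $\col[R,Q]=h/c$, for which $D=I_p$.
\end{proof}

We now state the main theorem. It is \cite[Theorem 3.4]{Sa}, with the
last step of the recovery written out.

\begin{Tm}\label{main}
Let $\vp$ be a Weyl function of system \eqref{dsys}, \eqref{beta},
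\eqref{nd}. From the coefficients $\alpha_0,\dots,\alpha_n$ in \eqref{f}
form the $(n+1)p\times2p$ matrix $\Pi=[\Phi_1\ \ \Phi_2]$, where
\[
\Phi_1=\col[I_p,\dots,I_p],\qquad
\Phi_2=-\col[\alpha_0,\ \alpha_0+\alpha_1,\ \dots,\
\alpha_0+\dots+\alpha_n].
\]
Let $A$ be the matrix of order $(n+1)p$ whose blocks equal
$\frac i2I_p$ on the diagonal, $iI_p$ below it and $0$ above it. Then the
equation
\begin{equation}\label{id}
AS-SA^*=i\,\Pi\Pi^*
\end{equation}
has exactly one solution $S$. This solution is positive definite, and
\begin{equation}\label{rec}
\Pi^*S^{-1}\Pi=B^*B,\qquad B=\col[\beta(0),\dots,\beta(n)].
\end{equation}
More generally, let $\Pi(r)$ consist of the first $r+1$ block rows of
$\Pi$, and let $S(r)$ be the leading section of $S$ of order $(r+1)p$.
Then
\begin{equation}\label{recr}
H_r:=\Pi(r)^*S(r)^{-1}\Pi(r)=P_0+\dots+P_r\qquad(0\le r\le n).
\end{equation}
Thus $\alpha_0,\dots,\alpha_n$ determine the system uniquely:
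$C_r=I_{2p}-2(H_r-H_{r-1})$, where $H_{-1}=0$.
\end{Tm}

\begin{proof}
Step 1. Let $T=\{\alpha_{k-m}\}_{k,m=0}^n$, where $\alpha_s=0$ for $s<0$.
Then $\Phi_2=-T\Phi_1$ and $A-A^*=i\Phi_1\Phi_1^*$. Also $AT=TA$, because
$A$ is a polynomial with scalar coefficients in the lower block shift,
and this shift commutes with $T$. Consequently
\[
A\,TT^*-TT^*A^*=T(A-A^*)T^*=i\Phi_2\Phi_2^*,
\]
and \eqref{id} is solved by
\begin{equation}\label{S}
S=I+TT^*>0.
\end{equation}
There is no other solution, since the spectra $\{i/2\}$ of $A$ and
$\{-i/2\}$ of $A^*$ are disjoint.

Step 2. By \eqref{b}, the function $e_k=\beta(k)\Theta_k^{-1}$ is a
polynomial in $1/z$ of degree at most $k$. So the expansions
\[
e_k(z)=\sum_{m=0}^n\,[X_{km}\ \ Y_{km}]\,z^{-m}\qquad(0\le k\le n)
\]
define block lower triangular matrices $X=\{X_{km}\}$ and $Y=\{Y_{km}\}$
of order $(n+1)p$. The last relation in \eqref{b} gives
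\begin{equation}\label{key}
e_k\Theta_r=z\,\beta(k)\,b_{k+1}\cdots b_{r-1}\qquad(k<r\le n+1),
\end{equation}
which is a polynomial in $z$ vanishing at $0$. We use this twice.

First, the $(k,r)$ block of the Hermitian matrix $XX^*+YY^*$ is the mean
value of $e_ke_r^*$ over the circle $|z|=1$. On this circle
$e_ke_r^*=e_k\Theta_r\beta(r)^*$. This function equals $I_p$ for $k=r$,
and by \eqref{key} it has mean zero for $k<r$. Hence
\begin{equation}\label{orth}
XX^*+YY^*=I.
\end{equation}

Second, the $(k,r)$ block of $XT+Y$, namely
$\sum_mX_{km}\alpha_{m-r}+Y_{kr}$, is the coefficient of $z^{-r}$ in the
Laurent series of $e_kF$ at $0$. By Lemma \ref{crit} and \eqref{key},
$e_kF=e_k\Theta_{n+1}h$ contains only positive powers of $z$. Hence
\begin{equation}\label{ann}
Y=-XT.
\end{equation}

Step 3. Formulas \eqref{S}, \eqref{orth} and \eqref{ann} give $XSX^*=I$.
The equalities $e_k(1)=\beta(k)$ mean that $B=[X\Phi_1\ \ Y\Phi_1]$, and
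here $Y\Phi_1=-XT\Phi_1=X\Phi_2$. Thus
\begin{equation}\label{fin}
XSX^*=I,\qquad X\Pi=B.
\end{equation}
The square matrix $X$ is therefore invertible, $S^{-1}=X^*X$, and
\eqref{rec} follows. As $X$ is block lower triangular, \eqref{fin}
remains true for the leading sections of $X$ and $S$ and the first $r+1$
block rows of $\Pi$ and $B$. This gives \eqref{recr} in the same way.
\end{proof}

The discrete Borg--Marchenko theorem is an immediate consequence.

\begin{Cy}[{\cite[Theorem 3.5]{Sa}}]
Consider two systems \eqref{dsys}, \eqref{beta}, \eqref{nd} on possibly
different intervals, both containing $0\le k\le l$. If a Weyl function of
the first and a Weyl function of the second have the same coefficients
$\alpha_0,\dots,\alpha_l$, then the systems have the same
$C_0,\dots,C_l$.
\end{Cy}

\begin{proof}
By \eqref{S} and the triangularity of $T$, the matrices $S(r)$ and
$\Pi(r)$ depend only on $\alpha_0,\dots,\alpha_r$. Apply \eqref{recr} for
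$r\le l$.
\end{proof}

Next we describe the Weyl functions, as in \cite[Theorem 3.7]{Sa}. Part
(ii) is stated there under the condition $\det S\ne0$. This condition
always holds, as is known from \cite{FKS} and is visible in \eqref{S}.
Our proof of (ii) is the usual Schur, or layer stripping, recursion
(compare \cite{ABOT,NSYL}). Note that $X$ depends only on the matrices
$\beta(k)$.

\begin{Tm}\label{descr}
{\rm(i)} For every system \eqref{dsys}, \eqref{beta}, \eqref{nd} the
matrix $X$ is invertible. Put
$\col[\psi_0,\dots,\psi_n]=X^{-1}\col[\beta_2(0),\dots,\beta_2(n)]$. The
Weyl functions of the system are exactly the functions $\vp$ analytic at
$i$ for which
\begin{equation}\label{tay}
f(z)=-\psi_0+\sum_{k=1}^n(\psi_{k-1}-\psi_k)z^k+O(z^{n+1})\qquad(z\to0).
\end{equation}
{\rm(ii)} Every $p\times p$ matrix function analytic at $i$ is a Weyl
function of exactly one system \eqref{dsys}, \eqref{beta}, \eqref{nd} on
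$0\le k\le n$.
\end{Tm}

\begin{proof}
(i) Since $\ker(I-P_{k-1})=\ran\beta(k-1)^*$, conditions \eqref{nd} are
equivalent to the following statement:
\begin{equation}\label{inj}
\begin{gathered}
{[0\ \ I_p]}\ \text{ is injective on }\ker\beta(0),\\
I-P_{k-1}\ \text{ is injective on }\ker\beta(k)\quad(0<k\le n).
\end{gathered}
\end{equation}
As $I-P_k$ projects onto $\ker\beta(k)$, it follows that
\[
[0\ \ I_p]\,\Theta_{n+1}(0)=[0\ \ I_p](I-P_0)\cdots(I-P_n)
\]
is injective on $\ker\beta(n)$. A constant matrix $\col[R,Q]$ whose
columns form a basis of $\ker\beta(n)$ thus has $\det D(i)\ne0$, and a
Weyl function $\widetilde\vp$ exists. Now \eqref{fin} shows that $X$ is
invertible and that $\Phi_2=\col[\psi_0,\dots,\psi_n]$ for every Weyl
function, which is \eqref{tay}.

Conversely, let $\vp$ satisfy \eqref{tay}, and let $\widetilde F$
correspond to $\widetilde\vp$. Then $F-\widetilde F=O(z^{n+1})$, while
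$\Theta_{n+1}^{-1}$ has a pole of order at most $n+1$ at $0$. So
$\Theta_{n+1}^{-1}F$ is analytic at $0$ together with
$\Theta_{n+1}^{-1}\widetilde F$, and Lemma \ref{crit} applies.

(ii) Start from $h_0=F$. Suppose that $h_k$ is analytic at $0$ and
$h_k(0)$ has rank $p$. Choose $\beta(k)$ with orthonormal rows and
$\ker\beta(k)=\ran h_k(0)$. Then
\[
h_{k+1}:=b_k^{-1}h_k=(I-P_k)h_k+z^{-1}P_kh_k
\]
is analytic at $0$, and $(I-P_k)h_{k+1}(0)=h_k(0)$. Hence $h_{k+1}(0)$
has rank $p$, and $I-P_k$ is injective on its range. Since also
$[0\ \ I_p]h_0(0)=I_p$, the resulting system satisfies \eqref{inj}.
Finally $F=\Theta_{n+1}h_{n+1}$, so $\vp$ is a Weyl function of this
system. Uniqueness is part of Theorem \ref{main}.
\end{proof}

\begin{Rk}
In \cite{Sa} the blocks $\psi_k$ are defined with a recursively
constructed matrix $V_-$ in place of $X$. The two matrices are equal.
Indeed, $V_-$ is constructed so that $V_-A=KV_-$ and $V_-\Phi_1=B_1$.
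Here $B_1$ is the first block column of $B$, and $K$ is the block lower
triangular matrix with diagonal blocks $\frac i2I_p$ and $K-K^*=iBB^*$.
Multiplying \eqref{id} by $X$ on the left and by $X^*$ on the right, we
see from \eqref{fin} that $XAX^{-1}=K$. So both $X$ and $V_-$ take
$A^m\Phi_1$ to $K^mB_1$ for all $m\ge0$. The columns of the matrices
$A^m\Phi_1$ span the whole space, because for $m\le n$ the first nonzero
block of $(A-\frac i2I)^m\Phi_1$ is $i^mI_p$, in position $m$.
\end{Rk}

\begin{Ee}
Let $f(z)=za+O(z^{n+1})$, where $a$ is any $p\times p$ matrix. Then
$S=\diag\{I_p,\,I_p+aa^*,\dots,I_p+aa^*\}$ by \eqref{S}, and \eqref{recr}
gives $C_0=-j$ and
\[
C_k=I_{2p}-2\begin{bmatrix}I_p\\-a^*\end{bmatrix}(I_p+aa^*)^{-1}
\begin{bmatrix}I_p&-a\end{bmatrix}\qquad(1\le k\le n).
\]
For $n=1$ and $a=I_p$ this is the system of
\cite[Examples 3.2 and 3.8]{Sa}.
\end{Ee}

\end{document}
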